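\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\large\bf A Direct Proof of the Biaxial Character of\\ Nematic Equilibria in Three Dimensions}\\[0.6em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
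We give a short proof of the theorem of Henao, Majumdar and Pisante on global minimizers of the Landau-de Gennes (LdG) energy at low temperature. The theorem says that (i) minimizers converge uniformly to a minimizing harmonic map away from its singularities, and their norm tends to one everywhere; (ii) each singularity attracts both maximally biaxial and uniaxial points; (iii) each strongly biaxial core has diameter of order $t^{-1/4}$, where $t$ is the reduced temperature. The main step is a pointwise bound for the energy density. If it failed, a mean value inequality would give a normalized energy of at least $1.05\pi$ on a small ball, whereas the second variation allows at most $\pi$. The argument needs neither the Luckhaus lemma nor the theory of harmonic maps into $\Sph^4$. It also yields the second theorem of the same authors, that minimizers among uniaxial tensors are not stable critical points.
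\end{abstract}

\section{Introduction}
\label{sec:intro}

The molecules of a nematic liquid crystal flow freely but tend to point in common directions. The Landau-de Gennes (LdG) theory records this order in a symmetric traceless matrix $\Q$, which is uniaxial if two of its eigenvalues agree and biaxial if all three differ \cite{dg}. The bulk potential prefers uniaxial states of a fixed norm. Topologically non-trivial boundary data force the material to leave these states in small defect cores, and one would like to know how large the cores are and which states they contain.

At low temperature the potential has two parts of different strength. A Ginzburg-Landau (GL) term of order $t$ penalizes deviations from unit norm, and a term of order $t^{1/2}$ penalizes biaxiality. Building on Majumdar and Zarnescu \cite{mz}, Contreras and Lamy \cite{cl} showed that global minimizers do not vanish for large $t$. With a topological lemma of Canevari \cite{canevari}, they deduced that maximal biaxiality occurs. Henao, Majumdar and Pisante \cite{hmp} proved the more precise Theorems~\ref{th:main} and~\ref{th:uniaxial} below. The related regime in which the second term stays fixed is studied in \cite{dmp,fww}.

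In \cite{cl,hmp}, melting is excluded by two successive limits. A blow-up produces an entire GL minimizer, and a blow-down produces a minimizing harmonic map into $\Sph^4$, to which the regularity theorem of \cite{su3} applies. The size of the core is then found in \cite{hmp} by excluding four scaling regimes, with the help of the Luckhaus lemma and the classification in \cite{al}. The second theorem of \cite{hmp} has a separate proof, based on the symmetry theorem of \cite{hm} and the instability of the radial hedgehog.

We instead prove directly that the energy density $e$ satisfies $e\le Ct^{1/2}$ near the defects. Completing one square gives a Bochner inequality with leading term $4e^2$. A larger maximum of $e$ would therefore carry a normalized energy of at least $1.05\pi$, while stability and Hardy's inequality allow at most $\pi$. The bound on $e$ at once gives $|\Q|\to1$ and, with a degree argument, the lower bound for the core size. Since it holds for stable critical points, it gives the second theorem too. One blow-up remains, for the upper bound on the core size. We choose its scale so that the rescaled maps are uniformly Lipschitz on an annulus, where a competitor can be written down explicitly.

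Several ingredients are borrowed. The monotonicity formulae follow \cite{mz}, and the point selection in Lemma~\ref{le:small} is that of \cite{schoen,cs}. Bochner inequalities for this potential appear in \cite{hmp}, by an analysis of three cases near $|\Q|=1$, and in \cite{fww}, with an additive error. Testing stability with projections of constant vectors, and combining the result with Hardy's inequality, goes back to the work on harmonic cones in \cite{su3}; see also \cite{lw}, and \cite{ks,dmp} for second variation arguments for penalized energies. The eigenvector argument is a variant of those in \cite{hmp,dmp}. Rescaling by the size of a bad set and using the density of the hedgehog is done in \cite{mp,gz}. What we add is the comparison of explicit constants for the solutions themselves, and the shorter route that it opens.

Section~\ref{sec:2} contains the statements and the classical facts that we quote. Section~\ref{sec:3} contains the proofs, including the analysis at the boundary. Section~\ref{sec:4} records some by-products.

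\section{Statement of results}
\label{sec:2}

Let $\Omega\subset\R^3$ be a bounded, simply connected domain with smooth boundary. Let $S_0$ be the five-dimensional space of symmetric traceless $3\times3$ matrices, with $\Q\cdot\Q'=\tr(\Q\Q')$. Set
\[
\PP(\n)=\sqrt{\tfrac32}\Big(\n\otimes\n-\tfrac13\mathbf I\Big),\qquad
\Ncal=\{\PP(\n):\n\in\Sph^2\}.
\]
The uniaxial tensors are those of the form $s\PP(\n)$ with $s\in\R$, and $s$ is their (normalized) scalar order parameter. The biaxiality parameter of $\Q\ne0$ is
\[
\beta^2(\Q)=1-\frac{6(\tr\Q^3)^2}{|\Q|^6}\in[0,1].
\]

We use the re-scaled LdG energy of \cite{hmp}, divided by the fixed elastic constant $\bar L>0$:
\begin{gather*}
E_t[\Q]=\int_\Omega e,\qquad e=\tfrac12|\nabla\Q|^2+f(\Q),\\
f(\Q)=\frac a4(1-|\Q|^2)^2+b\,W(\Q),\qquad W(\Q)=1+3|\Q|^4-4\sqrt6\tr\Q^3,
\end{gather*}
where
\[
a=\frac{t}{2\bar L},\qquad b=\frac{h_+}{8\bar L},\qquad h_+=\frac{3+\sqrt{9+8t}}4 .
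\]
Thus $b\sim t^{1/2}$ and $a/b\to\infty$ as $t\to\infty$. Here $\sim$ means that the ratio stays between two positive constants.

Given a smooth $\n_b:\partial\Omega\to\Sph^2$, the admissible space is
\[
\Acal=\{\Q\in W^{1,2}(\Omega;S_0):\Q=\Q_b:=\PP(\n_b)\text{ on }\partial\Omega\}.
\]
Critical points of $E_t$ in $\Acal$ solve
\begin{equation}\label{eq:EL}
\Delta\Q=Df(\Q),
\end{equation}
where $D$ is the gradient in $S_0$. By elliptic regularity they are smooth on $\overline\Omega$ and real analytic in $\Omega$ \cite{morrey}. A critical point is \emph{stable} if
\begin{equation}\label{eq:stable}
\int_\Omega|\nabla\Psi|^2+D^2f(\Q)[\Psi,\Psi]\ge0\qquad\text{for all }\Psi\in C_c^\infty(\Omega;S_0).
\end{equation}

\begin{definition}
Let $\Acal_{\n_b}$ be the set of $\n\in W^{1,2}(\Omega;\Sph^2)$ whose trace on each component of $\partial\Omega$ is $\n_b$ or $-\n_b$. A limiting harmonic map is a map $\Q^0=\PP(\n^0)$, where $\n^0$ minimizes $I[\n]=\int_\Omega|\nabla\n|^2$ in $\Acal_{\n_b}$.
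\end{definition}

The set $\Acal_{\n_b}$ is not empty \cite{hl}. Since $|\nabla\PP(\n)|^2=3|\nabla\n|^2$, every limiting harmonic map has energy $E_t[\Q^0]=E_0:=\frac32\min_{\Acal_{\n_b}}I$.

If $\partial\Omega$ is connected, the sign is immaterial and this is the definition in \cite{hmp}. Otherwise the signs must be left free, because $\Q_b$ does not see them. For example, on a thin spherical shell with $\n_b=x/|x|$ outside and $\n_b=-x/|x|$ inside, the admissible map $\PP(x/|x|)$ has less energy than any $\PP(\n)$ with $\n=\n_b$ on the boundary. Accordingly, for a disconnected boundary, the hypothesis $\deg\n_b\ne0$ refers to each choice of signs that minimizes $I$.

Apart from standard elliptic theory, we quote three classical facts about unit vector fields. All three are also used in \cite{hmp}.
\begin{enumerate}[(F1)]
\item On a smooth, bounded, simply connected domain, every $W^{1,2}$ map into $\Ncal$ equals $\PP(\n)$ for a $W^{1,2}$ map $\n$ into $\Sph^2$. If $\PP(\n)\in\Acal$, then $\n\in\Acal_{\n_b}$ \cite{bz}.
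\item The map $\n^0$ is smooth on $\overline\Omega\setminus\Sigma$, where its singular set $\Sigma=\{x_1,\dots,x_N\}$ is a finite subset of $\Omega$ \cite{su1,su2}.
\item Let $\n$ minimize the Dirichlet energy among $\Sph^2$-valued maps with its own trace on a ball centred at $p$. Then $r^{-1}\int_{B_r(p)}|\nabla\n|^2$ is nondecreasing, and it is constant only if $\n$ is homogeneous of degree zero about $p$. If $p$ is singular, every sequence $r\to0$ has a subsequence along which $\n(p+ry)\to Oy/|y|$ for some orthogonal matrix $O$, in $W^{1,2}_{\rm loc}(\R^3)$ and in $C^1_{\rm loc}(\R^3\setminus\{0\})$ \cite{su1,bcl}.
\end{enumerate}
In particular, at a singular point $p$ the ratio in (F3) tends to $8\pi$, the degree of $\n$ on small spheres is $\pm1$, and $|x-p||\nabla\n(x)|$ is bounded near $p$.

The following are the two main theorems of \cite{hmp}. The last sentence of Theorem~\ref{th:main} is an addition.

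\begin{theorem}\label{th:main}
Let $t_j\to\infty$ and let $\Q_j$ minimize $E_{t_j}$ in $\Acal$. There are a subsequence and a limiting harmonic map $\Q^0$, with singular set $\Sigma$, such that the following hold. For $\delta\in(0,1)$, write $B^j_\delta=\{x\in\Omega:\beta^2(\Q_j(x))>\delta\}$.
\begin{enumerate}[(i)]
\item $\Q_j\to\Q^0$ strongly in $W^{1,2}(\Omega;S_0)$ and uniformly on compact subsets of $\overline\Omega\setminus\Sigma$.
\item For all $\eps>0$ and $\delta\in(0,1)$, we have $B^j_\delta\subset\bigcup_iB_\eps(x_i)$ for large $j$.
\item $|\Q_j|\to1$ uniformly on $\overline\Omega$.
\item Let $x_i\in\Sigma$, and let $B=B_\eps(x_i)$ be such that $\overline B\subset\Omega$ and $\overline B\cap\Sigma=\{x_i\}$. For large $j$,
\[
\min_{\overline B}\beta^2(\Q_j)=0,\qquad\max_{\overline B}\beta^2(\Q_j)=1,
\]
and $\{x\in\Omega:\beta^2(\Q_j(x))=0\}$ has Lebesgue measure zero.
\item For $B$ as in (iv) and each $\delta\in(0,1)$, we have $\diam(B\cap B^j_\delta)\sim t_j^{-1/4}$.
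\end{enumerate}
Moreover, (i)--(iv) hold for any stable critical points $\Q_j\in\Acal$ with
\begin{equation}\label{eq:bound}
E_{t_j}[\Q_j]\le E_0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:uniaxial}
Assume $\deg\n_b\neq0$. Let $t_j\to\infty$ and let $\Q_j$ minimize $E_{t_j}$ among the maps in $\Acal$ that are uniaxial almost everywhere. Then $\Q_j$ has non-negative scalar order parameter and satisfies \eqref{eq:bound}. For large $j$, it is not a stable critical point of $E_{t_j}$ in $\Acal$.
\end{theorem}

\section{Proof of the theorems}
\label{sec:3}

We begin with the potential. The eigenvalues of $\Q\in S_0$ can be written as $\sqrt{2/3}\,\rho\cos(\varphi+2\pi k/3)$, $k=0,1,2$, with $\rho=|\Q|$ and $\varphi\in[0,\pi/3]$. The largest corresponds to $k=0$; for $\rho>0$ it is simple unless $\varphi=\pi/3$. We have $\sqrt6\tr\Q^3=\rho^3\cos3\varphi$ and $\max_{\n}\Q\cdot\PP(\n)=\rho\cos\varphi$. Hence, with $d=d(\Q)=\dist(\Q,\Ncal)$,
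\begin{equation}\label{eq:polar}
\begin{gathered}
\beta^2=\sin^23\varphi,\qquad d^2=(1-\rho)^2+2\rho(1-\cos\varphi),\\
W=(1-\rho)^2(1+2\rho+3\rho^2)+4\rho^3(1-\cos3\varphi).
\end{gathered}
\end{equation}
So $W\ge0$, with equality exactly on $\Ncal$. For $|\Q|\le1$ we claim that
\begin{gather}
\tfrac14d^2\le W\le18d^2,\label{eq:Wd}\\
\Q\cdot DW\le3W,\qquad d\le|DW|+4W,\qquad D^2W\ge-Cd\,{\rm Id},\label{eq:Wder}
\end{gather}
with an absolute constant $C$. Since $(\rho,\varphi)$ are polar coordinates in the plane of tensors that are diagonal in an eigenframe of $\Q$,
\begin{gather*}
\Q\cdot DW=\rho W_\rho=3W-3(1-\rho^4),\\
|DW|^2\ge W_\rho^2+\rho^{-2}W_\varphi^2=144\rho^4\big[(1-\rho)^2+2\rho(1-\cos3\varphi)\big].
\end{gather*}
Now use $1-\cos\varphi\le1-\cos3\varphi\le9(1-\cos\varphi)$, and note that $d\le1\le4W$ when $\rho\le\frac12$. This gives all the claims except the last. The last holds because $D^2W$ is non-negative on $\Ncal$ and Lipschitz on the unit ball.

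The normalized energy is
\[
\theta(x,r)=\frac1r\int_{B_r(x)\cap\Omega}e .
\]
A subscript $j$ on $a,b,e,\theta$ refers to $t_j$ and $\Q_j$. Constants denoted by $C$ or $c$ never depend on $j$. The first proposition collects standard facts; compare \cite{mz}.

\begin{proposition}\label{pr:before}
Let $t_j\to\infty$ and let $\Q_j\in\Acal$ be critical points satisfying \eqref{eq:bound}. Then, along a subsequence:
\begin{enumerate}[(i)]
\item $|\Q_j|\le1$.
\item $\Q_j$ converges in $W^{1,2}$ to a limiting harmonic map $\Q^0$, and $e_j\to\frac12|\nabla\Q^0|^2$ in $L^1(\Omega)$.
\item $\theta_j(x,r)$ is nondecreasing in $r$ as long as $B_r(x)\subset\Omega$. This holds for every solution of \eqref{eq:EL} and all $a,b>0$.
\item Let $r_j\to0$ and $y_j\to y$, where either $y\in\Omega$ or all $y_j\in\partial\Omega$. Then $\limsup_j\theta_j(y_j,r_j)$ is at most $12\pi$, and it is zero if $y\notin\Sigma$.
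\end{enumerate}
\end{proposition}

\begin{proof}
(i) Where $\rho=|\Q_j|>1$ we have
\[
\tfrac12\Delta\rho^2\ge a\rho^2(\rho^2-1)+12b\rho^3(\rho-\cos3\varphi)>0,
\]
so $\rho$ has no maximum there.

(ii) Since $b_j\to\infty$, a weak limit $\Q^0\in\Acal$ takes values in $\Ncal$. By (F1),
\[
E_0\le\tfrac12\int_\Omega|\nabla\Q^0|^2\le\liminf_j\tfrac12\int_\Omega|\nabla\Q_j|^2\le\limsup_jE_{t_j}[\Q_j]\le E_0 .
\]
Thus $\Q^0$ is minimizing, the convergence is strong, and the potential energy tends to zero.

(iii) By \eqref{eq:EL}, the tensor $T_{kl}=e\,\delta_{kl}-\partial_k\Q\cdot\partial_l\Q$ is divergence free. Its trace is $e+2f\ge e$, and $T(v,v)\le e$ for unit vectors $v$. Let $X(z)=z-x$ and let $\nu$ be the outer normal to $\partial\Omega$. The divergence theorem for $TX$ on $B_r(x)\cap\Omega$ gives, for a.e.\ $r$,
\begin{equation}\label{eq:mono}
r^2\,\partial_r\theta(x,r)=r\int_{\partial B_r(x)\cap\Omega}e-\int_{B_r(x)\cap\Omega}e\ \ge\ -\int_{B_r(x)\cap\partial\Omega}T(X,\nu).
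\end{equation}
The right side vanishes if $B_r(x)\subset\Omega$.

(iv) On $\partial\Omega$ we have $f=0$, so $2T(\nu,\nu)=|\nabla_{\rm tan}\Q_b|^2-|\partial_\nu\Q_j|^2$. Apply the divergence theorem on $\Omega$ to $T\tilde\nu$, where $\tilde\nu$ is a smooth extension of $\nu$. With \eqref{eq:bound}, this gives $\int_{\partial\Omega}|\partial_\nu\Q_j|^2\le C$. Now let $x\in\partial\Omega$ and $r\le1$. On $B_r(x)\cap\partial\Omega$ we have $|X\cdot\nu|\le Cr^2$, and therefore
\[
|T(X,\nu)|\le Cr^2(1+|\partial_\nu\Q_j|^2)+Cr|\partial_\nu\Q_j|\le C(1+r^2|\partial_\nu\Q_j|^2).
\]
The last integral in \eqref{eq:mono} is thus $O(r^2)$, and $\theta_j(x,r)+Cr$ is nondecreasing. In both cases of (iv), it follows from (ii) that for small $r$
\[
\limsup_j\theta_j(y_j,r_j)\le\frac3{2r}\int_{B_r(y)\cap\Omega}|\nabla\n^0|^2+Cr .
\]
Let $r\to0$ and use (F2) and (F3).
\end{proof}

From now on, $\Q_j$ denotes a subsequence as in Proposition~\ref{pr:before}. Our first goal is the following.

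\begin{proposition}\label{pr:uniform}
$\Q_j\to\Q^0$ uniformly on compact subsets of $\overline\Omega\setminus\Sigma$.
\end{proposition}

The next three lemmas concern any solution of \eqref{eq:EL} with $|\Q|\le1$, for any $a,b>0$, on balls contained in its domain. Their constants are absolute. We abbreviate
\[
g=|\nabla\Q|^2,\qquad w=1-|\Q|^2\in[0,1],\qquad\lambda=aw,
\]
so that $4e=2g+\lambda w+4bW$ and
\begin{equation}\label{eq:Df}
\begin{gathered}
Df=-\lambda\Q+b\,DW,\\
D^2f[\xi,\xi]=-\lambda|\xi|^2+2a(\Q\cdot\xi)^2+b\,D^2W[\xi,\xi].
\end{gathered}
\end{equation}

\begin{lemma}\label{le:bochner}
There is a constant $C_0$ such that
\[
-\Delta e\le C_0e^2\qquad\text{and}\qquad-\Delta e\le(4e+C_0b)\,e .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:EL}, \eqref{eq:Df} and \eqref{eq:Wder},
\begin{align*}
\Delta e&=|\nabla^2\Q|^2+|Df|^2+2\sum_kD^2f[\partial_k\Q,\partial_k\Q]\\
&\ge\big[\lambda^2(1-w)-6\lambda bW-2\lambda g\big]+b^2|DW|^2-Cb\,d\,g .
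\end{align*}
The bracket equals $\lambda^2-2\lambda(2e+bW)$. Completing the square,
\[
-\Delta e\le(2e+bW)^2+Cb\,d\,g-b^2|DW|^2 .
\]
The second inequality follows, because $bW\le e$, $W\le8$, $d\le1$ and $g\le2e$. For the first, use $d\le|DW|+4W$ and Young's inequality:
\[
Cb\,d\,g-b^2|DW|^2\le\tfrac14C^2g^2+4C\,bWg\le(C^2+8C)e^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:mean}
If $k>0$ and $-\Delta e\le k^2e$ on $B_{3/k}(x)$, then
\[
\theta(x,3/k)\ge4.2\,\pi\,e(x)/k^2 .
\]
\end{lemma}

\begin{proof}
Let $v(s)$ be $s$ times the mean of $e$ over $\partial B_s(x)$. Then $v(0)=0$, $v'(0)=e(x)$ and $v''+k^2v\ge0$. Since $3<\pi$, for $s<3/k$ we have
\[
v(s)=e(x)\frac{\sin ks}k+\int_0^s\frac{\sin k(s-\sigma)}k\,(v''+k^2v)(\sigma)\,d\sigma\ge e(x)\frac{\sin ks}k .
\]
Hence, for $r<3/k$,
\[
\theta(x,3/k)\ge\theta(x,r)=\frac{4\pi}r\int_0^rs\,v(s)\,ds\ge\frac{4\pi e(x)}{k^2}\Big(\frac{\sin kr}{kr}-\cos kr\Big).
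\]
At $kr=5\pi/6$ the last factor is $\frac3{5\pi}+\frac{\sqrt3}2>1.05$.
\end{proof}

\begin{lemma}\label{le:small}
There are $\eta,C_1>0$ such that $\theta(x,r)\le\eta$ implies $r^2e\le C_1\theta(x,r)$ on $B_{r/4}(x)$.
\end{lemma}

\begin{proof}
Let $y$ maximize $(r/2-|y-x|)^2e(y)$ on $\overline{B_{r/2}(x)}$. Put $2s=r/2-|y-x|$ and $\mu=s^2e(y)$. The maximum is $4\mu$, and we may assume it is positive. On $B_s(y)$ we have $e\le4e(y)$. By Lemma~\ref{le:bochner}, $-\Delta e\le k^2e$ there, with $k^2=(4C_0\mu+9)/s^2$. Since $3/k\le s$, Lemma~\ref{le:mean} and monotonicity give
\[
\frac{2\mu}{4C_0\mu+9}\le\theta(y,r/2)\le2\theta(x,r).
\]
With $\eta=1/(8C_0)$ this yields $\mu\le18\,\theta(x,r)$. Finally, $(r/4)^2e\le4\mu$ on $B_{r/4}(x)$.
\end{proof}

We shall use the following consequence. Suppose that the energy densities $e_j$ of a sequence of such solutions converge in $L^1$ near a point $y$ to $\frac12|\nabla\U|^2$, where $\U$ is $C^1$ near $y$. Then $\lim_j\theta_j(y,r)=\frac{2\pi}3r^2(|\nabla\U(y)|^2+o(1))$ as $r\to0$. Lemma~\ref{le:small} therefore gives
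\begin{equation}\label{eq:transfer}
\limsup_je_j(y_j)\le3C_1|\nabla\U(y)|^2\qquad\text{whenever }y_j\to y .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:uniform}]
By \eqref{eq:transfer}, the $e_j$ are uniformly bounded on compact subsets of $\Omega\setminus\Sigma$, so the Arzel\`a-Ascoli theorem applies there. It remains to show that $\Q_j(y_j)\to\Q_b(y)$ whenever $y_j\in\Omega$ and $y_j\to y\in\partial\Omega$.

Let $p_j\in\partial\Omega$ be nearest to $y_j$, and put $r_j=|y_j-p_j|$ and $\omega_j=\theta_j(p_j,2r_j)$. By Proposition~\ref{pr:before}(iv), $\omega_j\to0$. Since $\theta_j(y_j,r_j)\le2\omega_j$, Lemma~\ref{le:small} shows that $\Q_j$ oscillates by at most $C\omega_j^{1/2}$ on $B_{r_j/4}(y_j)$.

Consider the disc with centre $y_j$ and radius $r_j/4$ orthogonal to $p_j-y_j$. Join each of its points to $\partial\Omega$ by a segment in the direction $p_j-y_j$. For large $j$, these segments have length at most $2r_j$ and lie in $B_{2r_j}(p_j)$. By Fubini's theorem, $\int|\nabla\Q_j|^2\le C\omega_j/r_j$ along one of them, so $\Q_j$ oscillates by at most $C\omega_j^{1/2}$ on it. Its endpoint $q_j\in\partial\Omega$ tends to $y$, and $|\Q_j(y_j)-\Q_b(q_j)|\le C\omega_j^{1/2}\to0$.
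\end{proof}

We now turn to the cores. Stability limits the normalized energy on all scales below $b^{-1/2}$.

\begin{lemma}\label{le:stable}
Suppose that the $\Q_j$ are stable. If $y_j\to y\in\Omega$ and $b_jr_j^2\to0$, then $\limsup_j\theta_j(y_j,r_j)\le\pi$.
\end{lemma}

\begin{proof}
We first drop the index $j$. Let $A\xi=\xi-(\Q\cdot\xi)\Q$ for $\xi\in S_0$. Because $\dim S_0=5$, we have, in Hilbert-Schmidt norms,
\[
|A|^2=4+w^2,\quad|A\Q|^2=w^2(1-w),\quad|\nabla A|^2=2(1-w)g+\tfrac12|\nabla w|^2 .
\]
Let $\zeta\in C_c^\infty(\Omega)$. Take $\Psi=\zeta A\xi$ in \eqref{eq:stable} and sum over an orthonormal basis of vectors $\xi$. By \eqref{eq:Df},
\begin{multline*}
0\le\int(4+w^2)|\nabla\zeta|^2+w\nabla w\cdot\nabla(\zeta^2)\\
+\zeta^2\Big[(2-2w)g+\tfrac12|\nabla w|^2-\lambda(4-2w+3w^2)+Cb\Big].
\end{multline*}
Next, the scalar product of \eqref{eq:EL} with $\Q$ gives
\[
\lambda(1-w)-g-\tfrac12\Delta w=b\,\Q\cdot DW\ge-Cb .
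\]
Multiply this by $(4-2w)\zeta^2$ and integrate by parts:
\begin{multline*}
0\le\int-2w\Delta(\zeta^2)-w\nabla w\cdot\nabla(\zeta^2)\\
+\zeta^2\Big[-(4-2w)g-|\nabla w|^2+\lambda(4-6w+2w^2)+Cb\Big].
\end{multline*}
The two brackets add up to at most $-2g-4\lambda w+Cb$, and hence to at most $-4e+Cb$. Adding the inequalities, we obtain
\begin{equation}\label{eq:hardy}
\int e\,\zeta^2\le\int|\nabla\zeta|^2+\int w\big(|\nabla\zeta|^2+|\Delta(\zeta^2)|\big)+Cb\int\zeta^2 .
\end{equation}

By monotonicity we may replace $r_j$ by $\max\{r_j,(a_jb_j)^{-1/4}\}$. Then $b_jr_j^2\to0$ still holds, and also $a_jr_j^2\to\infty$. Let $\phi$ be smooth and nonincreasing on $[0,\infty)$, constant on $[0,1]$ and zero on $[R,\infty)$. Insert $\zeta(x)=\phi(|x-y_j|/r_j)$ in \eqref{eq:hardy} and divide by $r_j$. The left side becomes
\[
\int_1^R(-\phi^2)'(s)\,s\,\theta_j(y_j,sr_j)\,ds\ \ge\ \theta_j(y_j,r_j)\int_0^R\phi^2\,ds .
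\]
By the Cauchy-Schwarz inequality and $w^2\le4e/a$, the last two terms on the right are at most
\[
C_\phi\Big(\frac{\theta_j(y_j,Rr_j)}{a_jr_j^2}\Big)^{1/2}+C_\phi\,b_jr_j^2 .
\]
This tends to zero, by Proposition~\ref{pr:before}(iv). Hence
\[
\limsup_j\theta_j(y_j,r_j)\int_0^R\phi^2\,ds\le4\pi\int_0^Rs^2\phi'(s)^2\,ds .
\]
By approximation we may take $\phi(s)=(\min\{1,s^{-1/2}\}-R^{-1/2})_+$. The two integrals are then $\log R+O(1)$ and $\frac14\log R$. Let $R\to\infty$.
\end{proof}

In the rest of this section, $B=B_\eps(x_i)$ is a ball as in Theorem~\ref{th:main}(iv). The central estimate now takes a few lines.

\begin{proposition}\label{pr:lip}
If the $\Q_j$ are stable, then $e_j\le Cb_j$ on $\overline B$.
\end{proposition}

\begin{proof}
Let $M_j=\max_{\overline B}e_j=e_j(y_j)$, and suppose that $M_j/b_j\to\infty$ along a subsequence. By \eqref{eq:transfer}, $y_j\to x_i$. By Lemma~\ref{le:bochner}, $-\Delta e_j\le k_j^2e_j$ on $B$, where $k_j^2=4M_j+C_0b_j$. For large $j$, Lemma~\ref{le:mean} gives
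\[
\theta_j(y_j,3/k_j)\ge\frac{4.2\,\pi M_j}{4M_j+C_0b_j}\longrightarrow1.05\,\pi .
\]
Since $b_j/k_j^2\to0$, this contradicts Lemma~\ref{le:stable}.
\end{proof}

The next proposition is needed only for the upper bound in Theorem~\ref{th:main}(v).

\begin{proposition}\label{pr:decay}
Suppose that the $\Q_j$ are global minimizers, that $z_j\to x_i$, and that $W(\Q_j(z_j))\ge1$. Then $|x-z_j|^2e_j(x)\le C$ for $x\in\overline B$.
\end{proposition}

\begin{proof}
By (F2) and (F3), there is $K\ge6$ with $|x-x_i|^2|\nabla\Q^0(x)|^2\le K$ on $\overline B\setminus\{x_i\}$. Fix $\Lambda>3C_1K$. Let $y_j$ be a point farthest from $z_j$ in the compact set
\[
\{x\in\overline B:|x-z_j|^2e_j(x)\ge\Lambda\},
\]
with $y_j=z_j$ if the set is empty. Put $r_j=|y_j-z_j|$. By \eqref{eq:transfer} and the choice of $\Lambda$, the only possible limit point of $y_j$ is $x_i$, so $r_j\to0$. By Proposition~\ref{pr:lip}, $|x-z_j|^2e_j(x)\le\max\{\Lambda,Cb_jr_j^2\}$ on $\overline B$. It thus suffices to bound $b_jr_j^2$. Suppose that $b_jr_j^2\to\infty$ along a subsequence.

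\emph{Step 1: rescaling.} The map $\U_j(y)=\Q_j(z_j+r_jy)$ minimizes the energy with parameters $a_jr_j^2$ and $b_jr_j^2$ on $B_3=B_3(0)$, for its own trace. By the choice of $y_j$ and Proposition~\ref{pr:before}(iv), its energy density $\tilde e_j(y)=r_j^2e_j(z_j+r_jy)$ satisfies
\begin{equation}\label{eq:rescaled}
\tilde e_j\le\Lambda\ \text{ on }\{2\le|y|\le3\},\qquad\limsup_j\frac12\int_{B_2}\tilde e_j\le12\pi .
\end{equation}
A subsequence therefore converges weakly in $W^{1,2}(B_3)$, and uniformly on the annulus, to a map $\U$ that is Lipschitz on the annulus. It takes values in $\Ncal$, since $b_jr_j^2\to\infty$.

\emph{Step 2: the limit is minimizing.} Let $\Pi$ be the nearest point projection onto $\Ncal$, which is smooth near $\Ncal$. For $\chi\in[0,1]$, $\PP\in\Ncal$ and $\Q$ close to $\PP$, define
\begin{gather*}
\Z=\Pi\big(\PP+\chi(\Q-\PP)\big)+\chi\big(\Q-\Pi(\Q)\big),\\
\Phi(\chi,\PP,\Q)=\big(1-\chi+\chi|\Q|\big)\frac{\Z}{|\Z|}.
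\end{gather*}
The map $\Phi$ is smooth and equals $\PP$ at $\chi=0$ and $\Q$ at $\chi=1$. Since $\Phi(\chi,\PP,\PP)=\PP$, we have $|\partial_\chi\Phi|\le C|\Q-\PP|$.

If $|\Q|\le1$, then $|\Q|\le|\Phi|\le1$, so the GL term is no larger at $\Phi$ than at $\Q$. Also $d(\Z)\le d(\Q)$, and both $|\Z|$ and $|\Phi|$ are within $d(\Q)$ of $1$. Hence $d(\Phi)\le3d(\Q)$, and $W(\Phi)\le CW(\Q)$ by \eqref{eq:Wd}. Thus $f(\Phi)\le Cf(\Q)$, with $C$ independent of the two parameters.

Let $\V\in W^{1,2}(B_2;\Ncal)$ have the same trace as $\U$ on $\partial B_2$. Put $s_j=1/j+\max_{2\le|y|\le3}|\U_j-\U|$, which tends to zero. Extend $\V$ to the shell $2\le|y|\le2+s_j$ by
\[
\Phi\Big(\frac{|y|-2}{s_j},\U(y),\U_j(y)\Big).
\]
The extension equals $\U_j$ on the outer sphere. By \eqref{eq:rescaled} and the properties of $\Phi$, its energy density on the shell is bounded independently of $j$. Minimality of $\U_j$ gives
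\[
\int_{B_2}\tilde e_j\le\frac12\int_{B_2}|\nabla\V|^2+Cs_j .
\]
By lower semicontinuity, $\U$ is minimizing among $\Ncal$-valued maps on $B_2$. The choice $\V=\U$ shows, as in Proposition~\ref{pr:before}(ii), that $\tilde e_j\to\frac12|\nabla\U|^2$ in $L^1(B_2)$.

\emph{Step 3: the limit is a hedgehog.} By (F1), $\U=\PP(\n)$ with $\n$ minimizing on $B_2$. Since $\tilde e_j(0)\ge b_jr_j^2\to\infty$, \eqref{eq:transfer} shows that $\n$ is singular at $0$. By (F3), $r^{-1}\int_{B_r}|\nabla\n|^2$ is nondecreasing and tends to $8\pi$ as $r\to0$. By \eqref{eq:rescaled}, it is at most $8\pi$ at $r=2$. So it is constant, $\n$ is homogeneous, and $\n(y)=Oy/|y|$. In particular $|\nabla\U|^2=6$ on the unit sphere.

But $\tilde e_j\ge\Lambda$ at the points $(y_j-z_j)/r_j$ of that sphere. Applying \eqref{eq:transfer} to a convergent subsequence of these points gives $\Lambda\le18C_1\le3C_1K$, a contradiction.
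\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Global minimizers are stable, and comparison with a limiting harmonic map gives \eqref{eq:bound}. In (i)--(iv) we use only these two properties.

(i) This is Proposition~\ref{pr:before}(ii) together with Proposition~\ref{pr:uniform}.

(ii) This follows from (i), since $\beta^2$ is continuous near $\Ncal$ and vanishes on $\Ncal$.

(iii) Near each $x_i$, Proposition~\ref{pr:lip} gives $(1-|\Q_j|^2)^2\le4e_j/a_j\le Cb_j/a_j\to0$. Elsewhere, use (i).

(iv) By (i) and (iii), for large $j$ the map $\Q_j$ has no zeros, and on $\partial B$ we have $|\Q_j-\Q^0|<1/\sqrt6$ and $\varphi(\Q_j)<\pi/6$.

Suppose that the largest eigenvalue of $\Q_j$ is simple throughout $\overline B$. As $\overline B$ is simply connected, there is a continuous field $\m:\overline B\to\Sph^2$ of corresponding eigenvectors, and it has degree zero on $\partial B$. At no point of $\partial B$ is $\m$ orthogonal to $\n^0$: we would have $\m\cdot\Q^0\m=-1/\sqrt6$, whereas $\m\cdot\Q_j\m\ge0$. So $\m$ is homotopic on $\partial B$ to $\n^0$ or to $-\n^0$. These have degree $\pm1$, a contradiction.

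Hence the continuous function $\varphi(\Q_j)$ takes the value $\pi/3$ in $B$, and there $\beta^2=0$. By the intermediate value theorem it equals $\pi/6$ at some $z_j\in B$, and there $\beta^2=1$. The analytic function $|\Q_j|^6-6(\tr\Q_j^3)^2$ is non-zero at $z_j$, so its zero set in $\Omega$ has measure zero.

(v) For large $j$ we have $\frac12\le|\Q_j|\le1$, and $\beta^2$ is Lipschitz on this set of tensors. Proposition~\ref{pr:lip} gives $|\nabla\Q_j|\le Cb_j^{1/2}$ on $B$. Moreover $z_j\to x_i$ by (ii), and $W(\Q_j(z_j))=1+3|\Q_j(z_j)|^4\ge1$, so Proposition~\ref{pr:decay} applies. By \eqref{eq:polar},
\[
\beta^2(\Q_j)\le2(1-\cos3\varphi)\le4W(\Q_j)\le4e_j/b_j .
\]
Together these give, for $x\in B$,
\begin{equation}\label{eq:twosided}
1-Cb_j^{1/2}|x-z_j|\le\beta^2(\Q_j(x))\le\frac{C}{b_j|x-z_j|^2}.
\end{equation}
So, for large $j$, the set $B\cap B^j_\delta$ contains the ball about $z_j$ of radius $c(1-\delta)b_j^{-1/2}$ and lies in the ball about $z_j$ of radius $C(\delta b_j)^{-1/2}$. Since $b_j^{-1/2}\sim t_j^{-1/4}$, the proof is complete.
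\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniaxial}]
A limiting harmonic map is a uniaxial competitor, which gives \eqref{eq:bound}.

The map $s\PP(\n)\mapsto|s|\PP(\n)$ is $2$-Lipschitz on the set of uniaxial tensors. Indeed $\PP(\n)\cdot\PP(\n')\ge-\frac12$, so $|s\PP(\n)-s'\PP(\n')|\ge\frac12(|s|+|s'|)$ when $ss'<0$. Composing $\Q_j$ with this map gives a uniaxial $\Q_j^*\in\Acal$. At almost every point $\Q_j^*=\pm\Q_j$, so $|\nabla\Q_j^*|=|\nabla\Q_j|$ almost everywhere. Since $W(s\PP(\n))=1+3s^4-4s^3$, the potential is unchanged where $s\ge0$ and strictly smaller where $s<0$. By minimality, $s\ge0$ almost everywhere.

Suppose that infinitely many $\Q_j$ are stable critical points. They are smooth, hence uniaxial everywhere, and Theorem~\ref{th:main}(i)--(iv) applies to a subsequence. The set $\Sigma$ is not empty, because $\n^0$ has non-zero degree on $\partial\Omega$. By (iv), $\beta^2(\Q_j)=1$ somewhere, a contradiction.
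\end{proof}

\section{Conclusions}
\label{sec:4}

The proof gives pointwise information about the cores of global minimizers. By Propositions~\ref{pr:lip} and~\ref{pr:decay}, near each singular point of $\Q^0$,
\[
e_j(x)\le\frac{C}{t_j^{-1/2}+|x-z_j|^2},
\]
where $z_j$ is a point of maximal biaxiality. In particular $1-|\Q_j|\le Ct_j^{-1/4}$ there. By \eqref{eq:twosided}, each strongly biaxial region lies between two concentric balls with radii of order $t_j^{-1/4}$, so its volume is of order $t_j^{-3/4}$. The uniaxial point found in (iv) has $\varphi=\pi/3$, that is, a negative order parameter.

Beyond stability and the energy bound, minimality is used only in Step~2 of Proposition~\ref{pr:decay}. Thus biaxial escape, with the lower bound on the core size, holds for all stable critical points satisfying \eqref{eq:bound}. Our argument does not decide whether the upper bound on the core size extends to that class.

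\end{document}
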